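# A short proof of the self-intersection and effective Bogomolov theorems for $X_0(p^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Banerjee and Chaudhuri on the stable Arakelov self-intersection of $X_0(p^2)$ and on its points of small height. The proof uses one explicit differential and one estimate derived from the spectral gap. It gives $\omega^2=4g\log p+O(g)$, and shows that the essential minimum of the Néron–Tate height is $\log p+O(1)$.

## 1. Introduction

Let $p$ be a large prime, let $X=X_0(p^2)$, and let $g\sim p^2/12$ be its genus. Let $\omega^2$ be the Arakelov self-intersection of the dualizing sheaf on a semistable minimal regular model over a number field $K$, divided by $[K:\mathbb Q]$. This number is independent of $K$.

Let $\hat h$ be the absolute Néron–Tate height attached to twice the theta divisor. This is the normalization of the polarization in Zhang's theorem [Z2, Theorem 5.6], from which the height bounds in [BC] are derived.

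### Previous results

Banerjee and Chaudhuri [BC] proved that
$$\omega^2=2g\log p^2+o(p^2\log p).\tag{1}$$
They deduced an effective Bogomolov theorem [BC, Theorem 1.1]. For $\varepsilon>0$ and $p$ large, only finitely many $x\in X(\overline{\mathbb Q})$ satisfy $\hat h(x-\infty)<(\frac12-\varepsilon)\log p^2$, while infinitely many satisfy $\hat h(x-\infty)\le(1+\varepsilon)\log p^2$.

Their proof follows Abbes–Ullmo [AU] and Michel–Ullmo [MU]. It requires:

- the value of the Green function at two cusps to precision $o(g^{-1}\log p)$, obtained in [BBC] from the Selberg trace formula and the Rankin–Selberg method;
- Edixhoven's model [E], its desingularization, and explicit vertical divisors, in four cases according to $p\bmod 12$;
- the Manin–Drinfeld theorem and bounds for heights of Heegner points;
- for the Bogomolov statement, Zhang's admissible pairing.

Majumder and von Pippich [MP] later obtained the first item for all levels, using heat kernels, scattering constants and the Selberg zeta function. Kühn [Kü] has a shorter method for modular curves, but it gives upper bounds without the sharp leading constant. The asymptotic formula of Dolce and Mercuri [DM] concerns minimal regular models over $\mathbb Z$, which give a different invariant.

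### What is new

**Theorem.** *There is an absolute constant $C$ such that, for all sufficiently large primes $p$:*

*(i) $|\omega^2-4g\log p|\le Cg$.*

*(ii) Only finitely many $x\in X(\overline{\mathbb Q})$ satisfy $\hat h(x-\infty)<\log p-C$, while infinitely many satisfy $\hat h(x-\infty)\le\log p+C$.*

This contains both results above. It also improves the error term in (1) and closes the gap of a factor $2$ in the Bogomolov statement.

The proof uses none of the four items listed. We map a cyclic $p^2$-isogeny to the $j$-invariant of its *middle* curve. This produces a canonical divisor whose vertical part is almost exactly $\operatorname{div}(p)$, and that part gives the whole main term. We then intersect with a full fibre of the map instead of a cusp, so that a crude bound for the Green function suffices.

Besides basic facts on semistable curves and Arakelov theory, we use the Katz–Mazur model and Selberg's $3/16$ theorem. For (ii) we also use Zhang's inequality for the essential minimum. These results are stated where needed. The earlier proof also rests on the Katz–Mazur model, a spectral gap and Zhang's inequality.

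Formula (1) is what [BC] announce in their introduction and what their proof establishes. The display in [BC, Theorem 3.5] instead ends with $\frac p8\log p^2+o(p\log p^2)$. Section 6, which is not needed for the Theorem, shows that this finer form is false.

Throughout, $p$ is sufficiently large and all implied constants are absolute.

## 2. An explicit canonical divisor

Define $j:X\to\mathbb P^1$ by $(E,C)\mapsto j(E/C[p])$. Rescaling the upper half-plane by $p$ identifies $X(\mathbb C)$ with $\Gamma\backslash\mathbb H^*$, where
$$\Gamma=\{\gamma\in \mathrm{SL}_2(\mathbb Z):\gamma\text{ is diagonal mod }p\}.$$
Our map becomes the usual function $j(\tau)$. Put $q=e^{2\pi i\tau}$ and $t=e^{2\pi i\tau/p}$.

The cosets of $\Gamma$ correspond to ordered pairs of distinct lines in $\mathbb F_p^2$, so $j$ has degree $n=p(p+1)$. A non-scalar matrix mod $p$ fixes at most two such pairs, and a nontrivial unipotent matrix fixes none. Hence every cusp has width $p$, and there are at most four elliptic points. These are the points above $0$ or $1728$ at which $j$ is unramified. They occur above $0$ only if $p\equiv1\pmod 3$, and above $1728$ only if $p\equiv1\pmod4$. In particular, they have ordinary reduction at $p$.

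Let $B=\sum_b\beta_b\,b$, summed over the elliptic points, with $\beta_b=\frac23$ above $0$ and $\beta_b=\frac12$ above $1728$. Put
$$\kappa=\frac16-\frac1p,\qquad s=\frac{dj}{j^{2/3}(j-1728)^{1/2}}.$$
Fractional powers are harmless, since we use only divisors and norms. Classically $s^6=\Delta\cdot(dq/q)^6$, where $\Delta=q\prod_k(1-q^k)^{24}$. The ramification of $j$ gives $\operatorname{div}(s)=\kappa\,j^*(\infty)-B$ on $X$. Thus
$$\kappa n=2g+O(1).\tag{2}$$

Let $K$ be any number field over which $X$ has semistable reduction and the elliptic points are rational. Let $\mathcal X/\mathcal O_K$ be the minimal regular model, and let $\omega$ be its dualizing sheaf. We identify points of $X(K)$ with sections of $\mathcal X$.

**Proposition 1.**

*(a) The map $j$ extends to a morphism $\mathcal X\to\mathbb P^1_{\mathcal O_K}$. Write $F_c=j^*(c)$ for $c\in\{0,1,\infty\}$.*

*(b) There is a vertical $\mathbb Q$-divisor $V$ such that, on $\mathcal X$,*
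$$\operatorname{div}(s)=\kappa F_\infty-B+V,\qquad \tfrac p{p+1}\operatorname{div}(p)\le V\le\operatorname{div}(p).$$

*(c) At a place $v\mid p$ of ramification index $e_v$, the dual graph of the geometric fibre has diameter $O(e_v/p)$.*

*Proof.* Over $\mathbb Z[1/p]$, the modular curve is smooth with geometrically connected fibres, $j$ is finite, and $t$ is a formal parameter along $\infty$ [DR]. Since $s^6=(t^p+\cdots)(p\,dt/t)^6$, the divisor of $s$ has no vertical part there.

At $p$ we pass to $X(3p)$ and take a quotient, as Edixhoven and Parent do [EP].

*The Katz–Mazur model.* Let $R_0=W(\overline{\mathbb F}_p)[\zeta_p]$. We use the following facts [KM, 10.9.1, 13.7.6, 13.8.4]; see also [EP, §2.1]. The curve $X(3p)$ has an $\mathrm{SL}_2(\mathbb Z/3p)$-equivariant model over $R_0$, finite over the $j$-line. It is smooth away from the supersingular points of its special fibre, and $w=q^{1/(3p)}$ is a formal parameter along each cusp. The special fibre has $p+1$ smooth components. They are permuted like the lines of $\mathbb F_p^2$, and each passes through every supersingular point. At such a point the completed local ring is
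$$R_0[[\xi,\eta]]\big/\big(\xi^p\eta-\xi\eta^p+f+(1-\zeta_p)u\big),\qquad f\in(\xi,\eta)^{p+2},\quad u\text{ a unit}.$$

Each component contains a cusp, where $s^6=\Delta\cdot(3p\,dw/w)^6$. Therefore $(s/p)^6$ generates the sixth power of the dualizing sheaf away from the cusps.

*One blow-up.* Adjoin $\varpi$ with $\varpi^{p+1}=1-\zeta_p$, so that $p$ has valuation $p^2-1$. Each supersingular point becomes a hypersurface singularity of multiplicity $p+1$, with projectivized tangent cone
$$\xi^p\eta-\xi\eta^p+\bar u\,\varpi^{p+1}=0.$$
This plane curve is smooth and meets the line $\varpi=0$ transversally in $p+1$ points. Blowing up the supersingular points therefore gives a regular semistable model $\mathcal Y$. Its dual graph is complete bipartite, with the old components on one side and the exceptional curves on the other.

Blowing up a point of a regular threefold has discrepancy $2$. By adjunction, each exceptional curve of $\mathcal Y$ has discrepancy $2-(p+1)=-(p-1)$. So the order of $s$ along it is
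$$(p^2-1)-(p-1)=\tfrac p{p+1}(p^2-1).$$
Along the old components the order is $p^2-1$.

*The quotient.* The covering $X(3p)\to X$ has group $H$ of order $12(p-1)$, which preserves the bipartition. By [L, Proposition 10.3.48], $\mathcal Z=\mathcal Y/H$ is semistable, its nodes are the images of the nodes of $\mathcal Y$, and their thicknesses are at most $|H|$. Every component on one side of the bipartition still meets every component on the other.

Each side has at least three components, because $H$ has at least three orbits on lines and there are at least $\lfloor p/12\rfloor$ supersingular $j$-invariants. Hence $\mathcal Z$ is the stable model of $X$.

The map $j$ descends to $\mathcal Z$, and its polar divisor is horizontal. Both special fibres are reduced and $p\nmid|H|$, so $\mathcal Y\to\mathcal Z$ is étale at their generic points. The vertical orders of $s$ are therefore unchanged, which proves (a) and (b) on $\mathcal Z$. These assertions can be checked after extending the valuation ring, so they hold on the stable model over $\mathcal O_K$.

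The model $\mathcal X$ is obtained from the stable model by replacing thick nodes by chains, and $\omega$ is pulled back. The nodes are supersingular, so $B$ avoids them. Thus (a) and (b) pull back to $\mathcal X$. Finally, each node gives a path with at most $e_v|H|/(p^2-1)=12e_v/(p+1)$ edges. Any two vertices of the graph of $\mathcal Z$ are at most two edges apart, so (c) follows. ∎

## 3. One estimate for the Green function

Let $m$ be hyperbolic area on $X(\mathbb C)$, so that $m(X)=\pi n/3=O(g)$. Let $\mu=\frac{i}{2g}\sum_k\theta_k\wedge\bar\theta_k$ be the canonical probability measure, where the $\theta_k$ form an orthonormal basis of holomorphic differentials. Write $dA$ for Euclidean area in a local coordinate.

The Arakelov Green function is the symmetric kernel $G$ with
$$-\tfrac1{2\pi}\nabla^2G(x,\cdot)\,dA=\delta_x-\mu,\qquad\int G(x,\cdot)\,\mu=0.$$
For a local coordinate $z$ vanishing at $x$, the Arakelov metric on $\omega$ is given by
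$$\log\|dz\|(x)=\lim_{y\to x}\big(G(x,y)+\log|z(y)|\big).$$

We first need a bound of Jorgenson and Kramer [JK1], which has an elementary proof here.

**Lemma 2.** $\mu\le 9m/g$.

*Proof.* For $\sigma\in\mathrm{SL}_2(\mathbb Z)$, map the disc $|t|<r=e^{-\pi/p}$ to $X$ by $t\mapsto\sigma\tau$. This disc corresponds to $\operatorname{Im}\tau>\frac12$.

If $\tau$ and $\gamma\tau$ both lie in that half-plane, the bottom row $(c,d)$ of $\gamma\in\mathrm{SL}_2(\mathbb Z)$ satisfies $|c\tau+d|^2<2\operatorname{Im}\tau$. Up to sign, this leaves $(0,1)$ and at most two rows $(1,d)$. Two elements of $\sigma^{-1}\Gamma\sigma$ with the same bottom row differ by a translation in $p\mathbb Z$. So the map is at most three-to-one.

Let $\phi\,dt$ be the pullback of a holomorphic differential of norm $1$. The mean value inequality gives $|\phi(t)|^2\le 3/\big(\pi(r-|t|)^2\big)$. For $\operatorname{Im}\tau\ge\sqrt3/2$ we have
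$$r-|t|\ge |t|\,\tfrac{2\pi}{p}\big(\operatorname{Im}\tau-\tfrac12\big)\ge\tfrac13|t|\log(1/|t|).$$
Since $m=dA/(|t|\log|t|)^2$, we get $|\phi|^2dA\le9m$ in this region. As $\sigma$ varies, these regions cover $X$. At each point, the density of $g\mu$ is the maximum of $|\phi|^2$ over differentials of norm $1$. ∎

Selberg's theorem [S] says that the nonzero Laplace spectrum of a congruence quotient lies in $[\frac3{16},\infty)$. Hence, for $u\in C^1(X)$ with $m$-mean $\bar u$,
$$\int|u-\bar u|^2\,m\le\tfrac{16}3\int|\nabla u|^2\,dA.$$

For signed measures with bounded density in local coordinates, put
$$\mathcal E(\alpha,\alpha')=\iint G\,\alpha\,\alpha',\qquad\|\alpha\|^2=\int(\alpha/m)^2\,m.$$
As in [AU], [Kü] and [Br], the spectral gap gives
$$0\le\mathcal E(\alpha,\alpha)\ll\|\alpha\|^2.\tag{3}$$

To see this, put $\alpha_0=\alpha-\alpha(X)\mu$, which has the same energy $\mathcal E$ as $\alpha$. We have $|\alpha(X)|^2\le m(X)\|\alpha\|^2$ and $\|\mu\|^2\le9/g$, so $\|\alpha_0\|\ll\|\alpha\|$. The potential $u=\int G(\cdot,y)\,\alpha_0(y)$ is $C^1$ and satisfies $\mathcal E=\int u\,\alpha_0=\frac1{2\pi}\int|\nabla u|^2dA$. Therefore $\mathcal E=\int(u-\bar u)\,\alpha_0\ll\mathcal E^{1/2}\|\alpha_0\|$, which proves (3).

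We now apply (3) to uniform measures on discs. The use of coordinate discs to bound Green functions goes back to Merkl [EC, Chapter 10].

A *good chart* at $x$ is a biholomorphism $z_x$ from a neighbourhood of $x$ onto $\{|z|<2\}$, with $z_x(x)=0$, such that $dA\le C_0m$ on $U_x=\{|z_x|<1\}$. For a suitable absolute constant $C_0$, the following charts are good.

- If $|j(x)|=1$ or $x$ is elliptic, take $z_x=4(j-j(x))$. Indeed, $j$ is unramified at $x$ and has no branch value with $0<|j-j(x)|<\frac12$. Moreover, the invariant function $|j'(\tau)|\operatorname{Im}\tau$ is bounded on $|j|\le1729$.
- At the cusp $\infty$, take $z_\infty=4t$. Indeed, $t$ is a coordinate on the region $\operatorname{Im}\tau>1$, and $|t|\log|t|$ is bounded.

On the diagonal, define $G(x,x)=\log\|dz_x\|(x)$.

**Proposition 3.** *Let $S$ be a finite set of points with good charts whose discs $U_x$ are disjoint. Then the matrix $(G(x,y))_{x,y\in S}$ has operator norm $O(1)$. In particular, all its entries are $O(1)$.*

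*Proof.* On $U_x$ put
$$\nu_x=dA/\pi,\qquad h_x=-\log|z_x|-\tfrac12(1-|z_x|^2),$$
and extend both by zero. Then $h_x\ge0$ is $C^1$ away from $x$, and
$$-\tfrac1{2\pi}\nabla^2h_x\,dA=\delta_x-\nu_x,\qquad\int h_x\,\nu_x=\tfrac14.$$
Put $\epsilon_x=\int h_x\,\mu$ and $u_x=\int G(\cdot,y)\,\nu_x(y)$. Comparing Laplacians and $\mu$-means gives
$$G(x,\cdot)=h_x+u_x-\epsilon_x.$$
Integrating this against $\nu_y$ gives $u_y(x)=\mathcal E(\nu_x,\nu_y)+\frac14\delta_{xy}-\epsilon_x$. Evaluating it at $y$, with the logarithmic singularity removed if $y=x$, gives $G(x,y)=u_x(y)-\frac12\delta_{xy}-\epsilon_x$. Hence
$$G(x,y)=\mathcal E(\nu_x,\nu_y)-\tfrac14\delta_{xy}-\epsilon_x-\epsilon_y\qquad(x,y\in S).\tag{4}$$

The discs are disjoint, so $\|\sum c_x\nu_x\|^2\le C_0\sum c_x^2$ for real $c_x$. By (3), the matrix $(\mathcal E(\nu_x,\nu_y))$ has norm $O(1)$.

The mean value inequality in the chart gives $g\mu\le\nu_x$ on $U_x$, so $0\le\epsilon_x\le1/(4g)$. Also $|S|\le C_0m(X)=O(g)$. So the matrix $(\epsilon_x+\epsilon_y)$ has norm $O(1)$ as well. ∎

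## 4. Proof of (i)

We use Arakelov's intersection pairing [F], divided by $[K:\mathbb Q]$. A metric is *admissible* if its curvature is a multiple of $\mu$. Such a metric is unique up to a constant factor at each infinite place. The Arakelov metric on $\omega$ is admissible. A divisor $D$ stands for $\mathcal O(D)$ with the admissible metric $-\log\|1\|=G(D,\cdot)$.

Sections satisfy the adjunction formula $x\cdot x=-\omega\cdot x$. If $\ell$ is a rational section of $L$ whose divisor avoids $D$ on the generic fibre, then
$$L\cdot D=(\operatorname{div}\ell\cdot D)_{\rm fin}-\operatorname{av}\log\|\ell\|(D).\tag{5}$$
Here functions are evaluated additively on the complex points of $D$, and $\operatorname{av}$ is the average over the embeddings $K\to\mathbb C$.

If $D$ has nonnegative degree on every vertical component, Proposition 1(b) gives
$$\tfrac p{p+1}\deg D\,\log p\le V\cdot D\le\deg D\,\log p.\tag{6}$$
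This applies to sections, to $\omega$, and to $F:=F_1$.

Apply Proposition 3 to the $n$ complex points of $F$ together with the elliptic points. Note that $F$ is disjoint from $F_\infty$, and that $(F\cdot b)_{\rm fin}=\log|j(b)-1|=O(1)$ for elliptic $b$. We use (5) three times.

The section $1/(j-1)$ of $\mathcal O(F)$ has divisor $F_\infty$, so
$$F\cdot F=\sum_{x,y\in F(\mathbb C)}G(x,y)-n\log4=O(g).\tag{7}$$
The section $1$ of $\mathcal O(F)$ gives, for elliptic $b$,
$$F\cdot b=O(1)+\operatorname{av}G(F,b)=O(\sqrt n)=O(p).\tag{8}$$
The section $s$ satisfies $\log\|s\|=O(1)$ at each point of $F$, so
$$\omega\cdot F=V\cdot F+O(g).\tag{9}$$

Since $F_\infty$ is linearly equivalent to $F$, Proposition 1(b) shows that $\omega+B$ and $\kappa F+V$ have the same underlying $\mathbb Q$-line bundle. Both metrics are admissible. So there is a real number $a$ such that
$$(\omega+B)\cdot D=(\kappa F+V)\cdot D+a\deg D\quad\text{for all }D.\tag{10}$$

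Take $D=F$. By (7)–(9) we get $an=O(g)$, so $a=O(1)$.

Next take $D=b$, an elliptic point. By adjunction, (6) and (8),
$$(1-\beta_b)\,\omega\cdot b+\sum_{b'\ne b}\beta_{b'}\,b'\cdot b=O(p).$$
Each intersection number on the left is at least $-O(1)$. This follows from (5) with $\ell=dj$ or $\ell=1$: the finite part is nonnegative because $\ell$ is regular along $b$, and Proposition 3 bounds the infinite part. Hence $\omega\cdot B=O(p)$.

Finally take $D=\omega$. Using (9), (6) and (2) in turn, we obtain
$$\begin{aligned}\omega^2&=\kappa\,V\cdot F+V\cdot\omega+O(g)\\&=\big(1+O(1/p)\big)(\kappa n+2g-2)\log p+O(g)\\&=4g\log p+O(g).\end{aligned}$$
This proves (i). ∎

## 5. Proof of (ii)

We enlarge $K$ whenever a point needs to be rational. We use the following result.

**Zhang's inequality** [Z1, Theorem 6.3]. *Let $L$ be a hermitian line bundle on an arithmetic surface, with positive generic degree, semipositive curvature, and nonnegative degree on every vertical component. For each $\varepsilon>0$, only finitely many algebraic points $x$ satisfy*
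$$L\cdot x<\frac{L^2}{2\deg L}-\varepsilon.$$

Following Szpiro and Zhang, put $N=\omega+2\infty$. It satisfies these hypotheses and has degree $2g$. By adjunction, $N^2=\omega^2$. We claim that, uniformly in $x\in X(\overline{\mathbb Q})$,
$$\hat h(x-\infty)=N\cdot x+O(1).\tag{11}$$

Choose a vertical $\mathbb Q$-divisor $\Phi$ above $p$ such that $x-\infty+\Phi$ is orthogonal to all vertical components. The Faltings–Hriljac formula [F, Theorem 4] and adjunction give
$$\hat h(x-\infty)=-(x-\infty+\Phi)^2=N\cdot x+\omega\cdot\infty+\Phi^2.$$

To bound $\omega\cdot\infty$, apply (5) to $\ell=j^\kappa s$. Its divisor is $\kappa F_0-B+V$, and both $F_0$ and $B$ are disjoint from the section $\infty$. The $q$-expansion shows that $|\ell/dt|=p$ at the cusp. By (6) and Proposition 3,
$$\omega\cdot\infty=V\cdot\infty-\log p-\log\|dt\|(\infty)=O(1).$$

To bound $\Phi^2$, fix $v\mid p$ and regard the multiplicities of $\Phi$ as a function $\varphi$ on the vertices of the dual graph. Let $C_x$ and $C_\infty$ be the components met by the two sections. By orthogonality, the negative of the local self-intersection of $\Phi$ is
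$$\rho_v=\sum_{\text{edges }CC'}\big(\varphi(C)-\varphi(C')\big)^2=\varphi(C_x)-\varphi(C_\infty).$$
Cauchy–Schwarz along a path of $k$ edges from $C_x$ to $C_\infty$ gives $\rho_v\le\sqrt{k\rho_v}$. So $\rho_v=O(e_v/p)$ by Proposition 1(c). Summing over $v$ gives $\Phi^2=O(p^{-1}\log p)$, and (11) follows.

By (i), $N^2/(2\deg N)=\log p+O(1)$. Zhang's inequality and (11) now give the finiteness assertion.

For the other assertion, let $x$ be any of the infinitely many points for which $j(x)$ is a root of unity. The section $x$ is disjoint from $F_\infty$, and $(B\cdot x)_{\rm fin}\ge0$. So (5) and (6) give
$$\omega\cdot x\le\log p-\operatorname{av}\log\|s\|(x),\qquad \infty\cdot x=\operatorname{av}G(\infty,x).\tag{12}$$
Every conjugate of $x$ has $|j|=1$. By Proposition 3, applied to that conjugate and $\infty$, both averages are $O(1)$. Hence $\hat h(x-\infty)\le\log p+O(1)$ by (11). ∎

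## 6. Two complements

### The Faltings height

The formula of [BC, Corollary 3.6] for the stable Faltings height also follows, from the same two external results used there. These are the bound $\delta_{\rm Fal}(X)=O(g)$ [JK2, Theorem 5.6] and the Noether formula [MB]
$$12h_{\rm Fal}(\operatorname{Jac}X)=\omega^2+\delta_{\rm fin}+\delta_{\rm Fal}(X)-4g\log2\pi.$$
Here $\delta_{\rm fin}$ counts the geometric nodes of $\mathcal X$, with weight $\log\#k(v)/[K:\mathbb Q]$ at $v$.

There are $O(p)$ supersingular points on $X(3p)$, so $\mathcal Z$ has $O(p^2)$ nodes. Each gives $O(e_v/p)$ nodes of $\mathcal X$ at $v$. Thus $\delta_{\rm fin}=O(p\log p)$, and
$$h_{\rm Fal}(\operatorname{Jac}X)=\tfrac16\,g\log p^2+O(g).$$

### The error term has exact order $g$

**Proposition 4.** *For large $p$ we have $\omega^2\le4g\log p-2g$. In particular, the formula $\omega^2=2g\log p^2+\frac p8\log p^2+o(p\log p^2)$ is false.*

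*Proof.* Let $\tau_0$ lie in the standard fundamental domain, with $|j(\tau_0)|=1$. Then $y_0=\operatorname{Im}\tau_0$ lies in $[\sqrt3/2,2]$. On this interval $4\pi y_0e^{-\pi y_0/3}>3.09$ and $\prod_k|1-q^k|^4>0.98$. Therefore
$$4\pi y_0|\Delta(\tau_0)|^{1/6}>3.$$

Put $z=\frac{10}{9}\cdot\frac{\tau-\tau_0}{\tau-\bar\tau_0}$. The $n$ points above $j(\tau_0)$ are the points $x=\sigma\tau_0$, for $\sigma\in\Gamma\backslash\mathrm{SL}_2(\mathbb Z)$. The map $\tau\mapsto\sigma\tau$ embeds the disc $|z|\le1$ in $X$ unless $\sigma^{-1}\Gamma\sigma$ contains one of a finite list of matrices different from $\pm1$. This list is independent of $p$ and $\tau_0$. For large $p$, each such matrix is non-scalar mod $p$ and so excludes at most two cosets. Thus the disc embeds for all but $O(1)$ of the points $x$.

Identity (4) with $y=x$ holds for any embedded coordinate disc. Here $\epsilon_x=O(1/g)$ by Lemma 2, and the energy is nonnegative. So $\log\|dz\|(x)\ge-\frac14-O(1/g)$, and
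$$\|s\|(x)=\tfrac9{10}\cdot4\pi y_0|\Delta(\tau_0)|^{1/6}\,\|dz\|(x)\ge2.7\,e^{-1/4-O(1/g)}>2.$$
At the remaining $O(1)$ points, Proposition 3 gives $\log\|s\|=O(1)$.

Now average (12) over the fibre of $j$ above a root of unity. The mean of $\omega\cdot x$ is at most $\log p-\log2+O(1/n)$. Each such fibre therefore contains a point with $\omega\cdot x\le\log p-\frac12$. Zhang's inequality for $L=\omega$ gives
$$\omega^2\le(4g-4)\big(\log p-\tfrac12\big)\le4g\log p-2g.\qquad∎$$
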